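\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\theoremstyle{plain}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title[Supercritical negative power integral equations]{Supercritical negative power integral equations and the topology of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ \
We study the negative power integral equation that Dou, Guo and Zhu associated with the sharp reversed Hardy-Littlewood-Sobolev inequality. On every non-contractible bounded Lipschitz domain we find a positive solution for all subcritical, critical and supercritical exponents, whenever the kernel is positive. We also prove that the set of solutions is compact, compute its degree, and show that non-contractibility is not necessary. Finally we obtain existence and nonexistence results for sign-changing kernels, with a sharp threshold given by the circumradius of the domain.

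\smallskip
\noindent\textbf{Keywords}\ \ Reversed Hardy-Littlewood-Sobolev inequality, Integral equations, Supercritical exponent, Non-contractible domains, Degree

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 45G10, 45M20, 47H11, 58E05

\section{Introduction}

For $\alpha>n$, the sharp reversed Hardy-Littlewood-Sobolev inequality of Dou and Zhu \cite{DZ2015} (see also \cite{Beck2015,NN2017}) bounds the energy $\iint f(x)|x-y|^{\alpha-n}f(y)\,dxdy$ of a function $f\ge0$ from below by a multiple of $\|f\|^2_{L^{q_\alpha}}$, where $q_\alpha=2n/(n+\alpha)<1$. Following the work \cite{DZ2017} on the case $\alpha<n$, Dou, Guo and Zhu \cite{DGZ} attached to this inequality the equation
\begin{equation}\label{main-eq}
f^{q-1}(x)=\int_\Omega\frac{f(y)}{|x-y|^{n-\alpha}}\,dy+\lambda\int_\Omega\frac{f(y)}{|x-y|^{n-\alpha-1}}\,dy,\qquad x\in\Ob,
\end{equation}
on a bounded domain $\Omega\subset\R^n$ of diameter $d$. They proved the following analogue of the theorem of Brezis and Nirenberg \cite{BN1983}.

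\smallskip
\noindent\textbf{Theorem A.} {\it Let $\alpha>n$ and let $\partial\Omega$ be smooth. Equation \eqref{main-eq} has a positive solution in $C^1(\Ob)$ if $0<q<q_\alpha$ and $\lambda>-1/d$, or if $q=q_\alpha$ and $-1/d<\lambda<0$. It has none if $q_\alpha\le q<1$, $\lambda\ge0$ and $\Omega$ is star-shaped.}
\smallskip

Guo \cite{Guo} described the blowup of the energy minimizing solutions as $q\uparrow q_\alpha$ for $\lambda=0$, and Chen, Guo and Wang \cite{CGW} considered a weighted version of the equation. To our knowledge, no existence result for \eqref{main-eq} is available when $q=q_\alpha$ and $\lambda\ge0$, when $q_\alpha<q<1$, or when $\lambda\le-1/d$. This paper deals with these three ranges.

Throughout, $\alpha>n\ge1$, and $\Omega$ is a bounded open set with Lipschitz boundary, not necessarily connected. A \emph{solution} is a positive continuous function on $\Ob$ satisfying \eqref{main-eq}. It automatically belongs to $C^1(\Ob)$. Our main result is the following.

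\begin{theorem}\label{main}
\noindent (1) If $\Omega$ is not contractible, then \eqref{main-eq} has a solution for every $q\in(0,1)$ and every $\lambda>-1/d$.

\noindent (2) For any $\Omega$ there is a solution if $0<q<q_\alpha$ and $\lambda>-1/d$. For each $\lambda\in(-1/d,0)$ there is $\epsilon>0$ such that a solution exists for $0<q<q_\alpha+\epsilon$.

\noindent (3) Let $\Omega$ be star-shaped, $q_\alpha\le q<1$, and $\theta=n+\alpha-2n/q\ge0$. Then there is no solution for $\lambda\ge-\frac{\theta}{(1+\theta)d}$.
\end{theorem}

Parts (2) and (3) contain Theorem A. Part (1) is the principal new statement. For $q=q_\alpha$ and $\lambda=0$ it corresponds to the theorem of Bahri and Coron \cite{BC1988} on $-\Delta u=u^{(n+2)/(n-2)}$, with non-contractibility in place of their assumption on the homology of $\Omega$. For the elliptic equation, Passaseo \cite{Pa1993} showed that nontrivial topology does not force existence for large supercritical powers. Here it does so for all of them.

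The critical case is reached through an a priori estimate, which also lets us count the solutions. Let $D(q,\lambda)$ be their total fixed point index, defined in Section 4, and let $\chi(\Omega)$ be the Euler characteristic.

\begin{theorem}\label{degree}
For every $q\in(0,1)$ and $\lambda>-1/d$, the set of solutions is compact in $C(\Ob)$. If $q<q_\alpha$, or if $q=q_\alpha$ and $\lambda<0$, then $D(q,\lambda)=1$. In all other cases $D(q,\lambda)=1-\chi(\Omega)$, provided $\partial\Omega$ is $C^2$.
\end{theorem}

One may hope that solvability in the whole range of parameters characterizes the non-contractible domains. This is false; compare the elliptic examples of Dancer \cite{Da1988} and Ding \cite{Di1989}.

\begin{theorem}\label{example}
For every $n\ge2$ and $\alpha>n$ there is a smooth domain, diffeomorphic to a ball, on which \eqref{main-eq} has a solution for every $q\in(0,1)$ and every $\lambda>-1/d$.
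\end{theorem}

For $\lambda\le-1/d$ the kernel of \eqref{main-eq} is no longer positive off the diagonal, and it changes sign if $\lambda<-1/d$. Let $R$ be the radius of the smallest ball containing $\Omega$, and put
\begin{equation}\label{kappa}
\kappa_\alpha=\frac1{\min\{\alpha-n,1\}}+\frac{n-1}{\min\{\alpha-n,2\}},\qquad q_\alpha^*=\frac{2\kappa_\alpha}{2\kappa_\alpha+1}.
\end{equation}
Then $q_\alpha^*=q_\alpha$ for $\alpha\le n+1$, and $q_\alpha^*=\frac{n+1}{n+2}$ for $\alpha\ge n+2$.

\begin{theorem}\label{sign}
\noindent (1) For $0<q<1$ and $\lambda\le-1/R$, equation \eqref{main-eq} has no solution.

\smallskip
Assume now that $\Omega$ is connected, $\partial\Omega$ is $C^2$, and $q_\alpha^*<q<1$.

\noindent (2) If $\Omega$ contains the center of the smallest ball, there is a solution for all $\lambda>-1/R$ sufficiently close to $-1/R$.

\noindent (3) There is a solution for all $\lambda$ in a neighborhood of $-1/d$.

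\noindent (4) If $\Omega$ is symmetric about one of its points and $\lambda\le-1/d$, there is a solution if and only if $\lambda>-2/d$.
\end{theorem}

For $\alpha\le n+1$ this covers all supercritical exponents. For $\alpha>n+1$ we do not know the optimal lower bound on $q$, but it cannot always be $q_\alpha$ (Proposition \ref{ellipsoid}).

The proofs rest on one feature of the case $\alpha>n$: for $\lambda>-1/d$, the potential of \emph{any} probability measure is comparable to a single bubble (Lemma \ref{profile}). This is a uniform version of growth estimates for solutions in \cite{Li2004,DGZ}. For supercritical $q$ it makes concentration drive the energy quotient to zero, so that a deformation argument works at every positive level. We detect the topology of low sublevel sets by the barycenter, as in Coron \cite{Co1984} and Benci and Cerami \cite{BeCe1991}. The earlier work closest in spirit is that of Guang, Li and Wang \cite{GLW}, who solved the $L_p$-Minkowski problem for all supercritical exponents by combining a flow with a topological obstruction.

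Section 2 contains the nonexistence results. In Section 3 we prove the deformation result and treat supercritical exponents. Section 4 gives the a priori estimate and the degree, and completes the proofs of Theorems \ref{main}--\ref{example}. Section 5 is devoted to sign-changing kernels.

\smallskip
Notation: we write
\[
s=\alpha-n,\qquad m=\frac q{1-q},\qquad r=m+1,\qquad \theta=s-\frac{2n}m,\qquad k_\lambda(t)=t^s(1+\lambda t).
\]
Thus $q=q_\alpha$ means $sm=2n$, and $q>q_\alpha$ means $sm>2n$. Let $\PP$ be the compact metrizable convex set of probability measures on $\Ob$, with the topology of weak convergence. For $\mu\in\PP$ let $\beta(\mu)=\int x\,d\mu$ and
\begin{gather*}
K_\lambda\mu(x)=\int k_\lambda(|x-y|)\,d\mu(y),\qquad E_\lambda(\mu)=\int K_\lambda\mu\,d\mu,\\
F(\mu)=\iint|x-y|^{s+1}d\mu(x)d\mu(y).
\end{gather*}
The subscript $\lambda$ is usually omitted. The map $K:\PP\to C(\Ob)$ is continuous. Let $X\subset\PP$ be the set of positive continuous densities on $\Ob$, with the topology of $C(\Ob)$. We call $f\in X$ a \emph{normalized solution} if
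\begin{equation}\label{normalized}
u:=Kf>0\ \text{ on }\Ob\qquad\text{and}\qquad f=\gamma u^{-r}\ \text{ for a constant }\gamma>0.
\end{equation}
The solutions of \eqref{main-eq} are exactly the functions $\gamma^{(q-1)/(2-q)}f$ with $f$ a normalized solution. Since $\nabla k(|z|)$ is locally integrable, $u\in C^1(\R^n)$. Finally, $\Omega$ satisfies a uniform cone condition, so there is $c>0$ with
\begin{equation}\label{cone}
\int_\Omega\varphi(|x-x_0|)\,dx\ge c\int_0^c\varphi(t)t^{n-1}dt\qquad\text{for all }x_0\in\Ob,\ \varphi\ge0.
\end{equation}

\section{Nonexistence results}

We begin with two Pohozaev identities. The second one goes back to \cite{DZ2017}; we include the short proof. Here $\nu$ is the outward unit normal.

\begin{lemma}\label{poh}
Let $0<q<1$, $\lambda\in\R$, $x_0\in\R^n$, and let $f$ satisfy \eqref{normalized}. Then
\begin{gather}
\int_{\partial\Omega}u^{-m}\nu\,d\sigma=0,\label{poh1}\\
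\theta E(f)+\lambda F(f)=-\frac{2\gamma}m\int_{\partial\Omega}u^{-m}(x-x_0)\cdot\nu\,d\sigma.\label{poh2}
\end{gather}
\end{lemma}

\begin{proof}
The function $w=uf=\gamma u^{-m}$ satisfies $\int_\Omega w=E(f)$ and
\[
\nabla w(x)=-mf(x)\int_\Omega k'(|x-y|)\frac{x-y}{|x-y|}f(y)\,dy .
\]
Exchanging $x$ and $y$ gives $\int_\Omega\nabla w=0$ and
\begin{align*}
\int_\Omega(x-x_0)\cdot\nabla w&=-\frac m2\iint|x-y|\,k'(|x-y|)f(x)f(y)\,dxdy\\
&=-\frac m2\big(sE(f)+\lambda F(f)\big).
\end{align*}
Both identities now follow from the divergence theorem.
\end{proof}

\noindent\textbf{Proof of part (3) in Theorem \ref{main}.}
Let $\Omega$ be star-shaped about $x_0$. Then $(x-x_0)\cdot\nu\ge0$ a.e., and its integral over $\partial\Omega$ is $n|\Omega|$. So a normalized solution would satisfy, by \eqref{poh2},
\begin{equation}\label{star}
\iint|x-y|^s\big(\theta+(1+\theta)\lambda|x-y|\big)f(x)f(y)\,dxdy<0.
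\end{equation}
Under the stated condition on $\lambda$ the integrand is nonnegative, a contradiction.\hfill$\Box$

\begin{lemma}\label{omega}
Let $B_R(0)$ be the smallest ball containing $\Omega$. There is $\omega\in\PP$, supported on $\partial B_R(0)$, such that $K_{-1/R}\,\omega(y)<0$ for all $y\ne0$.
\end{lemma}

\begin{proof}
The origin lies in the convex hull of $\Ob\cap\partial B_R(0)$, since otherwise a small translation would allow the ball to shrink. Choose $\omega$ supported on this set with $\beta(\omega)=0$. Then
\[
\int|x-y|\,d\omega(x)\ge\int\frac{(x-y)\cdot x}R\,d\omega(x)=R .
\]
Also $k_{-1/R}(t)\le-R^{s-1}(t-R)$, with strict inequality for $t\ne R$. Hence $K_{-1/R}\,\omega(y)\le0$, and equality forces $|x-y|=R$ for $\omega$-a.e.\ $x$. Since $\int|x-y|^2d\omega(x)=R^2+|y|^2$, this happens only for $y=0$.
\end{proof}

\noindent\textbf{Proof of part (1) in Theorem \ref{sign}.}
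If $\lambda\le-1/R$ and $f\in X$, then $\int K_\lambda f\,d\omega\le\int_\Omega fK_{-1/R}\,\omega<0$. So $K_\lambda f$ is not positive on $\Ob$.\hfill$\Box$

\begin{remark}
The constant $-1$ in the condition $\lambda d>-1$ of Theorem \ref{main}(1) cannot be lowered for general open sets. Let $\lambda<-1/2$ and $\Omega=B_\epsilon(e_1)\cup B_\epsilon(-e_1)$. For small $\epsilon$ we have $K(\delta_{e_1}+\delta_{-e_1})<0$ on $\Ob$, so there is no solution, while $\lambda d\to2\lambda$ as $\epsilon\to0$.
\end{remark}

\section{Existence result for supercritical case}

\begin{lemma}\label{profile}
Let $\lambda>-1/d$, $\mu\in\PP$, $u=K\mu$, and $\epsilon^s=\min_{\Ob}u=u(x_0)$. Then for $x\in\Ob$,
\begin{gather*}
C^{-1}(\epsilon+|x-x_0|)^s\le u(x)\le C(\epsilon+|x-x_0|)^s,\\
\int|y-x_0|^sd\mu(y)\le C\epsilon^s,\qquad E(\mu)\le C\epsilon^s .
\end{gather*}
The constant $C$ is independent of $\mu$ and locally uniform in $(s,\lambda)$.
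\end{lemma}

\begin{proof}
On $[0,d]$ the function $k(t)$ is comparable to $t^s$. This gives the second inequality. It also shows that each of the three numbers $k(|x-y|)$, $k(|x-x_0|)$, $k(|x_0-y|)$ is at most a constant times the sum of the other two. Integrating in $y$, we get
\[
u(x)\le C(|x-x_0|^s+\epsilon^s),\qquad |x-x_0|^s\le C(u(x)+\epsilon^s)\le2Cu(x).
\]
Together with $u\ge\epsilon^s$, this proves the first line. Integrating the upper bound against $\mu$ gives the bound on $E(\mu)$.
\end{proof}

For $f\in X$ and any $\lambda\in\R$ put
\[
J(f)=J_\lambda(f)=\frac{E_\lambda(f)}{\|f\|_q^2},\qquad\text{where }\ \|\varphi\|_p=\Big(\int_\Omega\varphi^p\Big)^{1/p}\ \text{ for }p\ne0.
\]
From $\int_\Omega f=1$ we have
\begin{equation}\label{qnorm}
\|f\|_\infty^{-1/m}\le\|f\|_q\le|\Omega|^{1/m}.
\end{equation}
For positive continuous $\varphi$, the reversed H\"older inequality reads
\begin{equation}\label{holder}
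\int_\Omega\varphi f\ge\|\varphi\|_{-m}\|f\|_q,\qquad\text{with equality if $f$ is a multiple of }\varphi^{-r}.
\end{equation}

Let $k^*=\max_{[0,d]}|k|$. We say that condition $(H_\kappa)$ holds if there are $c>0$ and $C\ge1$ such that
\[
\big|\{x\in\Omega:K\mu(x)\le Ct\}\big|\ge ct^\kappa\quad\text{whenever }\mu\in\PP,\ \ 0<t\le k^*,\ \ \min_{\Ob}K\mu\le t .
\]
By Lemma \ref{profile} and \eqref{cone}, $(H_{n/s})$ holds for $\lambda>-1/d$.

Let $\iota$ be an isometry preserving $\Omega$, possibly the identity, and let $X_\iota=\{f\in X:f\circ\iota=f\}$. The next result does not require the kernel to be positive.

\begin{proposition}\label{deform}
Let $\lambda\in\R$. Assume $(H_\kappa)$ with $m>2\kappa>0$, and assume that $X_\iota$ contains no normalized solution. Let $\eta>0$, let $A$ be a compact space, and let $h:A\to X_\iota$ be continuous with $J\circ h\le\eta$. Then $h$ is homotopic to a constant map within
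\[
\{f\in X_\iota:J(f)\le2\eta\}\subset\{\mu\in\PP:E(\mu)\le2\eta|\Omega|^{2/m}\}.
\]
\end{proposition}

\begin{proof}
The inclusion follows from \eqref{qnorm}. Let $\delta\in(0,1)$, to be chosen. For $f\in X_\iota$ with $E=E(f)>0$ put
\[
u=Kf,\qquad v=\max\{u,\delta E\},\qquad g=\frac{v^{-r}}{\int_\Omega v^{-r}}\in X_\iota,\qquad\Lambda(f)=\frac{\|v\|_{-m}\|f\|_q}{E}.
\]

\textbf{Step 1.} For small $\delta$, we show that $\Lambda_0:=\sup\{\Lambda(f):f\in X_\iota,\ J(f)\ge\eta\}<1$.

Let $J(f)\ge\eta$ and $t=\min v$. Then $\min u\le t\le E\le k^*$, and $(H_\kappa)$ gives $\|v\|_{-m}\le Ct^{1-\kappa/m}$. Since $\|f\|_q\le(E/\eta)^{1/2}$,
\[
\Lambda(f)\le Ct^{1-\kappa/m}(\eta E)^{-1/2}\le C\eta^{-1/2}t^{1/2-\kappa/m},
\]
with $C$ independent of $\delta$. As $m>2\kappa$, we can fix $\delta$ so that $\Lambda(f)\le1/2$ whenever $t\le\delta k^*$. If $t>\delta k^*$, then $v=u>\delta k^*$, and $\Lambda(f)\le1$ by \eqref{holder}.

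Suppose that $J(f_j)\ge\eta$ and $\Lambda(f_j)\to1$. Then $v_j=u_j>\delta k^*$ for large $j$. Along a subsequence, $f_j\to\mu$ in $\PP$ and $u_j\to u=K\mu>0$ uniformly. Hence
\[
\|f_j\|_q\to a:=E(\mu)/\|u\|_{-m}>0 .
\]
By \eqref{holder}, $\int\varphi\,d\mu\ge a\|\varphi\|_{-m}$ for all positive $\varphi\in C(\Ob)$, with equality at $\varphi=u$. Differentiating at $u$ in an arbitrary continuous direction gives $d\mu=a\|u\|_{-m}^{r}\,u^{-r}dx$. This is a normalized solution in $X_\iota$, contrary to the assumption.

\textbf{Step 2.} We show that $g-f$ is a direction of uniform descent where $J\ge\eta$.

Apply \eqref{holder} to $g$, first with $\varphi=f^{q-1}$ and then with $\varphi=v$:
\[
\frac{\int f^{q-1}g}{\int f^q}\ge\frac{\|g\|_q}{\|f\|_q}=\frac{\int vg}{\Lambda(f)E}.
\]
Since $u\le v$ and $\int vg\ge\delta E$, it follows that
\begin{equation}\label{descent}
\frac{J'(f)[g-f]}{2J(f)}=\frac{\int ug}E-\frac{\int f^{q-1}g}{\int f^q}\le\frac{\int vg}E\Big(1-\frac1{\Lambda(f)}\Big)\le-\delta(1-\Lambda_0).
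\end{equation}

\textbf{Step 3.} Let $\zeta:\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,\eta]$ and to $1$ on $[2\eta,\infty)$. Consider
\[
\partial_\tau f=\zeta(J(f))\,(g-f),
\]
where the right side is $0$ if $J(f)\le\eta$. The set $X_\iota$ is open in a closed affine subspace of $C(\Ob)$, and the right side is a locally Lipschitz tangent vector field on it.

Along a trajectory, $f(\tau)\ge e^{-\tau}f(0)$. Where the field does not vanish, we therefore have
\[
E\ge\eta e^{-2\tau}\|f(0)\|_q^2,\qquad g\le|\Omega|^{-1}\big(k^*/(\delta E)\big)^r .
\]
So on bounded time intervals $f$ and $\partial_\tau f$ are bounded, and $f$ is bounded away from zero. Hence the flow $\Psi_\tau:X_\iota\to X_\iota$ is defined for all $\tau\ge0$. It fixes $\{J\le\eta\}$ pointwise. By \eqref{descent}, $J$ is nonincreasing along it, and $\log J$ decreases at a rate at least $2\delta(1-\Lambda_0)$ while $J\ge2\eta$.

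The function $J$ is bounded on the compact image of the homotopy $h_\xi=(1-\xi)h+\xi|\Omega|^{-1}$, $0\le\xi\le1$. For large $\tau$, the maps $\Psi_\tau\circ h_\xi$ give the required homotopy.
\end{proof}

For $a\in\Ob$ and $0<t<1$ we use the test functions
\begin{equation}\label{test}
\phi_{a,t}(x)=(1-t)\frac{(2t-|x-a|^s)_+}{\int_\Omega(2t-|y-a|^s)_+dy}+\frac t{|\Omega|}.
\end{equation}
They belong to $X$, depend continuously on $a$, and tend to $\delta_a$ in $\PP$ as $t\to0$, uniformly in $a$. By \eqref{cone} and \eqref{qnorm}, for any fixed $\lambda$,
\begin{equation}\label{test-est}
\int_\Omega|x-a|^s\phi_{a,t}\le Ct,\qquad\|\phi_{a,t}\|_\infty\le Ct^{-n/s},\qquad J(\phi_{a,t})\le Ct^{1-2n/(sm)}.
\end{equation}

\noindent\textbf{Proof of part (1) in Theorem \ref{main} for $q>q_\alpha$.}
The set $\Ob$ is a compact topological manifold with boundary. So it is homotopy equivalent to $\Omega$, and there is a retraction $\pi:N\to\Ob$ from an open neighborhood $N$ in $\R^n$. For $\lambda>-1/d$ the function $E\ge0$ vanishes only at Dirac masses. By compactness of $\PP$, there is $\eta>0$ such that $\beta(\mu)\in N$ whenever $E(\mu)\le2\eta|\Omega|^{2/m}$.

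Define $h:\Ob\to X$ by $h(a)=\phi_{a,t}$. Since $sm>2n$, we can choose $t$ so small that $J\circ h\le\eta$ and the segment from $a$ to $\beta(h(a))$ lies in $N$ for all $a$. Then $\pi\circ\beta\circ h$ is homotopic to the identity of $\Ob$. If there were no solution, Proposition \ref{deform} with $\kappa=n/s$ would make $\pi\circ\beta\circ h$ homotopic to a constant. So $\Omega$ would be contractible, a contradiction.\hfill$\Box$

\begin{remark}
This argument uses only that the kernel is continuous, symmetric and comparable to $|x-y|^{\alpha-n}$. For $q_\alpha<q<1$ it gives a positive continuous solution on a non-contractible $\Omega$ for every such kernel, including weighted kernels of the kind studied in \cite{CGW}.
\end{remark}

\section{Existence result for critical case}

In the following a priori estimate, $s>0$, $m\ge-1$ and $\lambda>-1/d$ are all allowed to vary. Equation \eqref{normalized} still makes sense in this range, with $r=m+1\ge0$.

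\begin{lemma}\label{apriori}
Let $(s,m,\lambda)$ range over a compact subset of one of the sets
\[
S_1=\{sm\ne2n\},\qquad S_2=\{sm\ge2n,\ \lambda\ge0\},\qquad S_3=\{sm\le2n,\ \lambda<0\}.
\]
Then there is $c>0$ such that $\min_{\Ob}Kf\ge c$ for all normalized solutions $f$.
\end{lemma}

\begin{proof}
Suppose that $f_j=\gamma_ju_j^{-r_j}$ are normalized solutions with parameters $(s_j,m_j,\lambda_j)\to(s,m,\lambda)$, and that $\epsilon_j^{s_j}=\min u_j=u_j(x_j)\to0$. We may assume $x_j\to\bar x$. By Lemma \ref{profile},
\begin{equation}\label{limit}
f_j\to\delta_{\bar x}\ \text{ in }\PP,\qquad u_j\to k(|\cdot-\bar x|)\ \text{ uniformly on }\Ob .
\end{equation}
Let $E_j$ and $F_j$ be the values of $E$ and $F$ at $f_j$.

\textbf{Step 1.} We show that $sm>n$.

By Lemma \ref{profile} and Chebyshev's inequality, at least half of the mass of $f_j$ lies in $B_{C\epsilon_j}(x_j)$. Since $f_j\le\gamma_j\epsilon_j^{-s_jr_j}$, we get $\gamma_j\ge c\epsilon_j^{s_jr_j-n}$. Lemma \ref{profile} and \eqref{cone} now give
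\[
C\epsilon_j^{s_j}\ge E_j=\gamma_j\int_\Omega u_j^{-m_j}\ge c\,\epsilon_j^{s_j}\int_0^{c/\epsilon_j}\frac{t^{n-1}\,dt}{(1+t)^{s_jm_j}} .
\]
By Fatou's lemma, $\int_0^\infty t^{n-1}(1+t)^{-sm}dt<\infty$. So $sm>n$.

It follows from \eqref{limit} and Fatou's lemma that $E_j/\gamma_j=\int_\Omega u_j^{-m_j}\to\infty$. The functions $u_j^{-m_j}$ stay bounded away from the point $\bar x$. Hence the probability densities $u_jf_j/E_j$ tend to $\delta_{\bar x}$. As $|x-x_j|^{s_j}\le Cu_j(x)$, we obtain
\begin{equation}\label{ratio}
\frac{E_j}{\gamma_j}\to\infty,\qquad\frac{F_j}{E_j}\le C\int_\Omega|x-x_j|\frac{u_jf_j}{E_j}\,dx\to0 .
\end{equation}

\textbf{Step 2.} We show that $\bar x\in\Omega$.

Otherwise there are a unit vector $e$ and a ball $B$ centered at $\bar x$ such that $\nu\cdot e\ge c>0$ a.e.\ on $\partial\Omega\cap B$. The functions $u_j^{-m_j}$ are uniformly bounded on $\partial\Omega\setminus B$. By \eqref{poh1}, $\int_{\partial\Omega\cap B}u_j^{-m_j}d\sigma$ is bounded. Fatou's lemma gives $\int_{\partial\Omega\cap B}|x-\bar x|^{-sm}d\sigma<\infty$, which is false since $sm>n$. (For $n=1$, $\sigma$ is counting measure and the integrand is infinite at $\bar x$.)

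\textbf{Step 3.} By Step 2 we can pass to the limit on the right side of \eqref{poh2}:
\begin{equation}\label{balance}
\theta_j\frac{E_j}{\gamma_j}+\lambda_j\frac{F_j}{\gamma_j}\to-\frac2m\,I,\qquad I:=\int_{\partial\Omega}\frac{(x-\bar x)\cdot\nu}{k(|x-\bar x|)^m}\,d\sigma .
\end{equation}
With \eqref{ratio} this yields $\theta_j\to0$, that is, $sm=2n$. This settles the case of $S_1$.

In the case of $S_2$, the left side of \eqref{balance} is nonnegative, so $I\le0$. On the other hand, $k(t)\ge t^s$ and $tk'(t)\ge sk(t)$ for all $t>0$. The field $Y(x)=(x-\bar x)k(|x-\bar x|)^{-m}$ therefore satisfies
\[
|Y|\le|x-\bar x|^{1-2n},\qquad\operatorname{div}Y\le(n-sm)k(|x-\bar x|)^{-m}<0 .
\]
Thus $I=-\int_{\R^n\setminus\Omega}\operatorname{div}Y>0$, a contradiction.

In the case of $S_3$, we have $\theta_j\le0$ and $\lambda<0$, so $F_j/\gamma_j$ is bounded by \eqref{balance}. But \eqref{limit} and Fatou's lemma give
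\begin{align*}
\liminf_{j\to\infty}\frac{F_j}{\gamma_j}&=\liminf_{j\to\infty}\int_\Omega u_j^{-r_j}(x)\int_\Omega|x-y|^{s_j+1}f_j(y)\,dy\,dx\\
&\ge c\int_\Omega|x-\bar x|^{1-2n}dx=\infty .
\end{align*}
This contradiction completes the proof.
\end{proof}

Let $\PP_0\subset\PP$ be the open set of measures that are not Dirac masses. For $\lambda>-1/d$ define
\[
T:\PP_0\to\PP,\qquad T\mu=\frac{(K\mu)^{-r}dx}{\int_\Omega(K\mu)^{-r}} .
\]
This map is jointly continuous in $(\mu,s,m,\lambda)$, and its fixed points are the normalized solutions. By Lemma \ref{apriori} they form a compact subset of $\PP_0$. We let $D(q,\lambda)$ be the fixed point index of $T$ on $\PP_0$.

We use the standard properties of the index on absolute neighborhood retracts \cite{GD2003}: additivity, homotopy invariance, commutativity, and the fact that the total index of a self-map of a compact such space is its Lefschetz number. By Lemma \ref{apriori}, $D$ is constant along any path of parameters in one of $S_1,S_2,S_3$.

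\smallskip
\noindent\textbf{Proof of Theorem \ref{degree}.}
Each parameter triple lies in one of the sets $S_i$. By Lemma \ref{apriori}, the functions $u$, $f$ and the constants $\gamma$ in \eqref{normalized} are bounded above and away from zero. The functions $u$ are equicontinuous, so the set of solutions is compact.

If $q<q_\alpha$, or $q=q_\alpha$ and $\lambda<0$, we decrease $m$ to $-1$ inside $S_1$ or $S_3$. There $T$ is constant with value in $\PP_0$, so $D=1$.

In the other cases we first increase $m$, inside $S_1$ or $S_2$, and then move inside $S_1$ to $s=2$, $\lambda=0$, with $m$ as large as we like. For these parameters,
\[
K\mu(x)=|x-\beta(\mu)|^2+V(\mu),\qquad V(\mu):=\int|y-\beta(\mu)|^2d\mu(y).
\]
Note that $\operatorname{dist}(\beta(\mu),\Ob)^2\le V(\mu)$. As $\partial\Omega$ is $C^2$, there is a small $\eta>0$, independent of $m$, with the following property. If $V(\mu)\le\eta$, then $b=\beta(\mu)$ has a unique nearest point $p=p(\mu)$ in $\Ob$, which is continuous in $\mu$, and by the exterior ball condition
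\[
|x-b|^2\ge|p-b|^2+\tfrac12|x-p|^2\qquad\text{for }x\in\Ob .
\]
For $0<V(\mu)\le\eta$ put $z=|x-p|/\sqrt{V(\mu)}$. Since $V(\mu)\le K\mu(p)\le2V(\mu)$, we have
\[
1+z^2/4\le K\mu(x)/K\mu(p)\le(1+z)^2 .
\]
Split the next integral at $z=1/2$ and use \eqref{cone}. For $r$ large, independently of $\mu$,
\begin{equation}\label{contract}
\frac1{V(\mu)}\int|x-p|^2d(T\mu)\le\frac14+C\,\frac{\int_{1/2}^\infty z^{n+1}(1+z^2/4)^{-r}dz}{\int_0^1z^{n-1}(1+z)^{-2r}dz}\le\frac12 .
\end{equation}
Indeed, the numerator decays exponentially in $r$ and the denominator is at least $cr^{-n}$. In particular $T$ has no fixed point with $0<V\le\eta$.

Let $\zeta:[0,\infty)\to[0,1]$ be continuous, with $\zeta=0$ on $[0,\eta/2]$ and $\zeta=1$ on $[\eta,\infty)$. Then
\[
\widetilde T\mu=\zeta(V(\mu))\,T\mu+\big(1-\zeta(V(\mu))\big)\delta_{p(\mu)}
\]
is a continuous self-map of the convex set $\PP$, so its total index is $1$. On $\{V>\eta\}$ it equals $T$ and has index $D$. On $\{V\le\eta\}$, \eqref{contract} gives $V(\widetilde T\mu)\le V(\mu)/2$, so the fixed points there are the Dirac masses. Near them $\widetilde T$ is the composition of $\mu\mapsto p(\mu)$ with $x\mapsto\delta_x$. The composition in the opposite order is the identity of $\Ob$. By commutativity, the Dirac masses have index $\chi(\Ob)=\chi(\Omega)$. Hence $D+\chi(\Omega)=1$.\hfill$\Box$

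\smallskip
\noindent\textbf{Completion of the proof of Theorem \ref{main}.}
A solution exists whenever $D=1$. Fix $\lambda\in(-1/d,0)$, and take $c>0$ so small that at $q=q_\alpha$ all fixed points of $T$ lie in $O=\{\mu:\min K\mu>c\}$. The closure of $O$ is a compact subset of $\PP_0$. Therefore the index of $T$ on $O$ remains $1$ for $q$ near $q_\alpha$. This proves part (2).

In part (1), only the case $q=q_\alpha$, $\lambda\ge0$ remains. Take normalized solutions $f_j$ for exponents $q_j\downarrow q_\alpha$, as given by Section 3. By Lemma \ref{apriori} for $S_2$, the equicontinuous functions $Kf_j$ are bounded away from zero. So a subsequence of $f_j$ converges uniformly to a normalized solution with $q=q_\alpha$.\hfill$\Box$

\begin{remark}
Suppose that $\partial\Omega$ is $C^2$ and $\chi(\Omega)\ne0$, as for a ball. For $-1/d<\lambda<0$ and $q$ slightly larger than $q_\alpha$ there are then at least two solutions, since the index on $O$ is $1$ while $D\ne1$.
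\end{remark}

\noindent\textbf{Proof of Theorem \ref{example}.}
Let $L\ge40$ satisfy $(L/5)^s>180\cdot6^s2^{s/n}$. Let $\Gamma$ be the boundary of the rectangle $[-10L,10L]\times[0,2L]$ in the $(x_1,x_2)$-plane, with the open segment between $\pm2e_1$ removed. Let $G=B_1(2e_1)\cup B_1(-2e_1)$, and let $\iota$ be the reflection $x_1\mapsto-x_1$. Join the two balls by a thin tube along $\Gamma$. This gives a smooth $\iota$-invariant domain $\Omega\supset G\cup\Gamma$, diffeomorphic to a ball, which lies within distance $2$ of $\Gamma$ and has $|\Omega|\le2|G|$. Note that $d\ge20L$ and $\Omega\subset B_{11L}(0)$.

By Theorem \ref{main}(2) and the limiting argument just given, it suffices to consider $q>q_\alpha$. Put $\Theta(f)=\int_\Omega\min\{|x|/L,1\}f$. We claim that
\begin{equation}\label{barrier1}
E(f)\ge\tfrac1{45}(L/5)^s(1+6\lambda_+)\qquad\text{if }f\in X_\iota\text{ and }\Theta(f)=\tfrac12 .
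\end{equation}
Such an $f$ has mass at least $1/3$ on each of $A_1=\{|x|<3L/4\}$ and $A_2=\{|x|>L/4\}$. Let $x\in\Omega\cap A_1$ and $y\in\Omega\cap A_2$. If $|y|\ge L$, then $|x-y|\ge L/4$. If $|y|<L$, then $|y_1|\ge L/5$. In both cases one of $|x-y|$, $|x-\iota y|$ is at least $L/5\ge6$, and both are at most $12L\le3d/5$. Since $k\ge0$ on $[0,d]$,
\[
k(|x-y|)+k(|x-\iota y|)\ge\tfrac25(L/5)^s(1+6\lambda_+).
\]
Integrating over $A_1\times A_2$ and using the symmetry of $f$ gives \eqref{barrier1}.

Let $\eta=2\cdot6^s(1+6\lambda_+)|G|^{-2/m}$. The normalized indicator function of $G$ has $J\le\eta/2$ and $\Theta\le3/L$. Approximating it in $L^1$, we find $f_0\in X_\iota$ with $J(f_0)\le\eta$ and $\Theta(f_0)<1/2$. For small $t$, the function $f_1=\phi_{2Le_2,t}\in X_\iota$ has $J(f_1)\le\eta$ and $\Theta(f_1)>1/2$. If there were no solution, Proposition \ref{deform}, with $A$ a two-point space, would join $f_0$ to $f_1$ by a path in $X_\iota$ on which
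\[
E\le2\eta|\Omega|^{2/m}\le4\cdot6^s2^{s/n}(1+6\lambda_+).
\]
This path meets $\{\Theta=1/2\}$, which contradicts \eqref{barrier1} and the choice of $L$.\hfill$\Box$

\section{Existence result for sign-changing kernels}

In this section $\Omega$ is connected with $C^2$ boundary. We write $\kappa=\kappa_\alpha\ge n/s$ and $\bar s=\min\{s,2\}$. The condition $q>q_\alpha^*$ means $m>2\kappa$.

There is $\rho>0$ such that for every $x_0\in\Ob$ we can choose a unit vector $e$ with $B_\rho(x_0+\rho e)\subset\Omega$. For $x_0\in\partial\Omega$, $e$ is the inner normal. Put
\[
\ell_{x_0}(x)=|(x-x_0)\cdot e|+|x-x_0|^{\bar s}.
\]

\begin{lemma}\label{level}
For $x_0\in\Ob$ and $0<t\le1$ we have $|\{x\in\Omega:\ell_{x_0}(x)\le t\}|\ge ct^\kappa$. Moreover, $(H_\kappa)$ holds for every $\lambda\in\R$.
\end{lemma}

\begin{proof}
For $s\le1$ the set contains $\Omega\cap B_{(t/2)^{1/s}}(x_0)$, and $\kappa=n/s$. For $s>1$ and a small fixed $\delta$, consider the cylinder on which $\delta t<(x-x_0)\cdot e<2\delta t$ and the component of $x-x_0$ orthogonal to $e$ has length less than $\delta t^{1/\bar s}$. On it, $\ell_{x_0}\le t$ and
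\[
|x-x_0|^2\le9\delta^2t<2\rho(x-x_0)\cdot e,
\]
so it lies in $B_\rho(x_0+\rho e)$. Its volume is $ct^\kappa$.

Now let $x_0$ minimize $K\mu$ on $\Ob$. On bounded sets, the functions $K\mu$ are uniformly bounded in $C^{0,s}$ if $s\le1$, and in $C^{1,\bar s-1}$ if $s>1$. In the latter case $\nabla K\mu(x_0)$ is a multiple of $e$. In both cases $K\mu\le K\mu(x_0)+C\ell_{x_0}$ on $\Omega$, and $(H_\kappa)$ follows.
\end{proof}

So Proposition \ref{deform} applies for all $\lambda$ when $q>q_\alpha^*$. The next lemma provides a barrier. Let $M(\mu)=\int|x|^2d\mu$.

\begin{lemma}\label{barrier}
Let $0\in\Omega\subset B_R(0)$ and $-1/R<\lambda<0$. For every small $\delta>0$ there is $\eta_0>0$ such that $E_\lambda(\mu)>\eta_0$ whenever $\mu\in\PP$, $M(\mu)=\delta^2$ and $|\beta(\mu)|\le\delta/2$.
\end{lemma}

\begin{proof}
Choose $\rho_1>0$ with $1+\lambda(R+\rho_1)>0$. Then $k_\lambda(|x-y|)\ge c|x-y|^s$ unless both $|x|$ and $|y|$ exceed $\rho_1$. With $w=\mu\{|x|>\rho_1\}\le\delta^2/\rho_1^2$, this gives $E_\lambda(\mu)\ge cE_0(\mu)-Cw^2$. For small $\delta$, at least half of the mass lies in $\{|x|\le\rho_1/2\}$, so $w\le CE_0(\mu)$. Hence
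\[
E_\lambda(\mu)\ge(c-C\delta^2)E_0(\mu)\ge\tfrac c2E_0(\mu).
\]
The measures in question form a compact set containing no Dirac mass. So $E_0$ is bounded below on it by a positive constant.
\end{proof}

\noindent\textbf{Proof of part (2) in Theorem \ref{sign}.}
Let $B_R(0)$ be the smallest ball, and fix $\overline B=\overline{B_{\rho_0}(0)}\subset\Omega$. Approximate the measure $\omega$ of Lemma \ref{omega} in $\PP$ by some $w\in X$. We can arrange that $M(w)>\rho_0^2$ and that, for all $\lambda$ near $-1/R$,
\[
E_\lambda(w)<0,\qquad K_\lambda w<0\ \text{ on }\partial B .
\]
Fix such a $\lambda\in(-1/R,0)$. Take $\delta<\rho_0$ and $\eta_0$ from Lemma \ref{barrier}, and let $2\eta|\Omega|^{2/m}=\eta_0$.

Let $\Sigma$ be the $n$-sphere obtained from $\overline{B_{\delta/2}(0)}$ by collapsing the boundary to a point $*$. Define $\Phi:\{\mu\in\PP:E(\mu)\le\eta_0\}\to\Sigma$ by $\Phi(\mu)=\beta(\mu)$ if $M(\mu)\le\delta^2$ and $|\beta(\mu)|<\delta/2$, and by $\Phi(\mu)=*$ otherwise. It is continuous by Lemma \ref{barrier}.

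Let $A$ be the $n$-sphere formed by $\overline B$ and the cone over $\partial B$. Define $h:A\to X$ by $h(a)=\phi_{a,t}$ on $\overline B$, and by
\[
h(a,\xi)=(1-\xi)\phi_{a,t}+\xi w,\qquad a\in\partial B,\ \ 0\le\xi\le1,
\]
on the cone. For small $t$ and $a\in\partial B$ we have $\int\phi_{a,t}Kw<0$. Therefore
\[
E(h(a,\xi))\le(1-\xi)^2E(\phi_{a,t}),\qquad\|h(a,\xi)\|_q\ge(1-\xi)\|\phi_{a,t}\|_q .
\]
By \eqref{test-est}, $J\circ h\le\eta$ on $A$ for small $t$. On the cone, $M\circ h>\delta^2$, so $\Phi\circ h=*$. On $\overline B$, the map $\Phi\circ h$ is uniformly close to the collapsing map $a\mapsto\Phi(\delta_a)$. Hence $\Phi\circ h$ has degree $\pm1$. By Proposition \ref{deform}, a solution must exist.\hfill$\Box$

\smallskip
For the other two parts, fix $a,b\in\Ob$ with $|a-b|=d$. Since $\Ob\subset\overline{B_d(b)}$, the point $a$ lies on $\partial\Omega$ and the inner normal there is $e=(b-a)/d$. Define $\psi_{a,t}$ by \eqref{test} with $\ell_a$ in place of $|\cdot-a|^s$, and define $\psi_{b,t}$ in the same way. By Lemma \ref{level},
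\[
\|\psi_{a,t}\|_\infty\le Ct^{-\kappa},\qquad\int_\Omega|x-a|^s\psi_{a,t}\le C\int_\Omega\ell_a\psi_{a,t}\le Ct,
\]
and likewise for $b$. For $x,y\in\Ob$,
\[
k_{-1/d}(|x-y|)\le C\big(d-(y-x)\cdot e\big)\le C\big(\ell_a(x)+\ell_b(y)\big).
\]
It follows that $E_{-1/d}\le Ct$ on the three segments $[\psi_{a,t},\psi_{b,t}]$, $[\psi_{a,t},\phi_{a,t}]$ and $[\psi_{b,t},\phi_{b,t}]$ in $X$. By \eqref{qnorm},
\begin{equation}\label{segments}
J_{-1/d}\le Ct^{1-2\kappa/m}\to0\quad\text{on these segments, as }t\to0 .
\end{equation}

\noindent\textbf{Proof of part (3) in Theorem \ref{sign}.}
Let $Z\subset\PP$ be the zero set of $E_{-1/d}\ge0$. Distinct points in the support of a measure in $Z$ are at distance $d$. By the observation on normals above, each point of $\Ob$ is at distance $d$ from at most one other. So $Z$ consists of the Dirac masses and the measures $\xi\delta_x+(1-\xi)\delta_y$ with $|x-y|=d$. Define $\Phi:Z\to\R P^n$ by
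\[
\Phi(\delta_x)=[1:0],\qquad\Phi\big(\xi\delta_x+(1-\xi)\delta_y\big)=\big[\,2\xi-1:\xi(1-\xi)(x-y)\,\big].
\]
The second formula is unchanged under $(\xi,x,y)\mapsto(1-\xi,y,x)$, and it agrees with the first for $\xi=0,1$. So $\Phi$ is well defined and continuous. Since $\R P^n$ is a Euclidean neighborhood retract, Tietze's theorem extends $\Phi$ to a neighborhood of $Z$. This neighborhood contains $\{E_{-1/d}\le2\eta_0\}$ for some $\eta_0>0$. Let $2\eta|\Omega|^{2/m}=\eta_0$.

Let $h_t$ be the loop in $X$ that runs along $[\psi_{b,t},\psi_{a,t}]$ and $[\psi_{a,t},\phi_{a,t}]$, then through $\phi_{x,t}$ as $x$ follows a fixed path from $a$ to $b$ in $\Ob$, and finally along $[\phi_{b,t},\psi_{b,t}]$. As $t\to0$, it converges uniformly in $\PP$ to a loop $h_0$ in $Z$. The loop $\Phi\circ h_0$ is the projection of a path in $\R^{n+1}\setminus\{0\}$ from $(-1,0)$ to $(1,0)$, so it is not null-homotopic.

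By \eqref{test-est} and \eqref{segments}, we can fix $t$ so that $J_{-1/d}\circ h_t<\eta$ and $\Phi\circ h_t$ is not null-homotopic. For $\lambda$ near $-1/d$ we still have $J_\lambda\circ h_t<\eta$, and $\{E_\lambda\le\eta_0\}\subset\{E_{-1/d}\le2\eta_0\}$. By Proposition \ref{deform}, a solution must exist.\hfill$\Box$

\smallskip
\noindent\textbf{Proof of part (4) in Theorem \ref{sign}.}
Let $0\in\Omega=-\Omega$ and $\iota x=-x$. Then $R=d/2$, and necessity follows from part (1). Let $-2/d<\lambda\le-1/d$. Take $\delta<R$ and $\eta_0$ from Lemma \ref{barrier}, and let $2\eta|\Omega|^{2/m}=\eta_0$. Choose $|a|=R$ and $b=-a$. The functions
\[
f_0=\phi_{0,t},\qquad f_1=\tfrac12(\psi_{a,t}+\psi_{b,t})
\]
belong to $X_\iota$. For small $t$ we have $M(f_0)<\delta^2<M(f_1)$. Also $J_\lambda(f_i)\le J_{-1/d}(f_i)\le\eta$, by \eqref{test-est} and \eqref{segments}. Since $\beta=0$ on $X_\iota$, Lemma \ref{barrier} shows that every path from $f_0$ to $f_1$ in $X_\iota$ meets $\{E_\lambda>\eta_0\}$. By Proposition \ref{deform}, there is an even solution.\hfill$\Box$

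\smallskip
We end by showing that $q_\alpha^*$ cannot always be replaced by $q_\alpha$. The range of $q$ below is nonempty exactly when $s>4n/(n-1)$.

\begin{proposition}\label{ellipsoid}
Let $n\ge2$, $q_\alpha<q<\frac{n-1}{n+1}$, and $\Omega=\{(x_1,x'):x_1^2+2|x'|^2<1\}$, so that $R=1$. Then \eqref{main-eq} has no solution for $\lambda$ near $-1$.
\end{proposition}

\begin{proof}
Suppose that $f_j=\gamma_ju_j^{-r}$ are normalized solutions with $\lambda_j\to-1$. Any limit $\mu$ of $f_j$ in $\PP$ has $K_{-1}\mu\ge0$ on $\Ob$. So $\int K_{-1}\omega\,d\mu\ge0$, and $\mu=\delta_0$ by Lemma \ref{omega}. As $s>2$, we get $u_j\to U=|x|^s(1-|x|)$ in $C^2(\Ob)$. By Fatou's lemma, $E_{\lambda_j}(f_j)/\gamma_j=\int_\Omega u_j^{-m}\to\infty$.

The function $U$ is positive on $\Ob\setminus\{0,\pm e_1\}$. Near $\pm e_1$, use the coordinates $x'$ and $y=\sqrt{1-2|x'|^2}-|x_1|\ge0$. There $\partial_yU>0$, and $U|_{y=0}$ has a nondegenerate minimum at $x'=0$. By $C^2$ convergence and $u_j>0$, there are points $x_j'\to0$ such that $u_j\ge c(y+|x'-x_j'|^2)$ in a fixed neighborhood. Our assumption on $q$ means $r<(n+1)/2$, so the integral of $u_j^{-r}$ over this neighborhood is bounded. Hence $\int_{\Omega\setminus B_\delta(0)}f_j\le C_\delta\gamma_j$ for every $\delta>0$.

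Since $\theta>0$, we can fix $\delta$ so that $t^s(\theta+(1+\theta)\lambda_jt)\ge\frac\theta2k_{\lambda_j}(t)$ for $t\le2\delta$. Then \eqref{star} gives $\frac\theta2E_{\lambda_j}(f_j)\le C\gamma_j$, a contradiction.
\end{proof}

\end{document}
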